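\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\flow}{\mathcal S}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Global well-posedness of the CS--DNLS equation]
{A short proof of global well-posedness for the Calogero--Sutherland
derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

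\begin{abstract}
We give a short, self-contained proof of Badreddine's theorem that the equation
\[
i\p_tu+\p_x^2u\pm\tfrac2i\,u\,\p_x\Pi(|u|^2)=0,\qquad (t,x)\in\R\times\T,
\]
is globally well-posed in the Hardy space $L^2_+(\T)$, for data of norm less than one in
the focusing case and for all data in the defocusing case. We define the flow by the
explicit formula, directly for $L^2$ data. Two telescoping sums show that the formula
conserves the mass and conjugates the Lax operators, and one differentiation shows that it
solves the equation. The proof needs no local existence theory, no Lax equation and no
eigenfunctions. It also gives well-posedness, uniform bounds and relatively compact orbits
in every $H^s_+(\T)$, $s\ge0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the Cauchy problem for the Calogero--Sutherland derivative
nonlinear Schr\"odinger equation on $\T=\R/2\pi\Z$,
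\begin{equation}\label{CS}\tag{CS}
i\p_tu+\p_x^2u+2\mu\,u\,D\Pi(|u|^2)=0,\qquad u(0)=u_0 .
\end{equation}
The equation is focusing if $\mu=1$ and defocusing if $\mu=-1$. Here $D=-i\p_x$, and the
Szeg\H{o} projector $\Pi$ deletes the negative frequencies of a Fourier series. The
unknown lies in the Hardy space $L^2_+=\Pi L^2(\T)$, whose elements we view as power
series in $z=e^{ix}$. We write $\ps fg=\int_0^{2\pi}f\bar g\,\frac{dx}{2\pi}$ and
$\|f\|=\|f\|_{L^2}$. On $H^s_+=H^s(\T)\cap L^2_+$ we use the norm
\[
\|f\|_{H^s}^2=\sum_{n\ge0}(n+1)^{2s}|\widehat f(n)|^2 .
\]

Abanov, Bettelheim and Wiegmann \cite{ABW} obtained the focusing equation as a continuum
limit of the Calogero--Sutherland particle system. The defocusing one goes back to
Pelinovsky \cite{Pe} and describes internal wave packets in a deep fluid. Both are
$L^2$--critical and completely integrable. G\'erard and Lenzmann \cite{GL1} studied the
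focusing problem on the line by means of the Lax operator
\begin{equation}\label{Lax}
L_uf=Df-\mu\,u\,\Pi(\bar uf).
\end{equation}
On the torus, Badreddine \cite{Ba} showed that regular solutions obey the explicit formula
\begin{equation}\label{EF}
u(t,z)=\ps{(\Id-ze^{-it}e^{-2itL_{u_0}}S^*)^{-1}u_0}{1},\qquad |z|<1,
\end{equation}
where $S^*$ is the adjoint of the shift $Sf=zf$ on $L^2_+$. Formulas of this type were
first found for the cubic Szeg\H{o} equation \cite{GG} and the Benjamin--Ono equation
\cite{Ge}. The main theorem of \cite{Ba} extends the flow continuously to the critical
space $L^2_+$. Our purpose is to give a simpler proof of that theorem.

\subsection{Main results}
The two signs are treated together. For $s\ge0$ and $R\ge1$, let
\[
X^s=\{u\in H^s_+:\ \mu\|u\|^2<1\},\qquad
X^s_R=\{u\in H^s_+:\ \|u\|_{H^s}\le R,\ \ 1-\mu\|u\|^2\ge R^{-1}\}.
\]
Thus $X^s$ is defined by $\|u\|<1$ in the focusing case and is all of $H^s_+$ in the
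defocusing case. It is open in $H^s_+$, and a sequence that converges in $X^s$ lies in
some $X^s_R$.

For $u\in L^2_+$, the nonlinear term of \eqref{CS} makes sense as a product of power
series. We call $u\in C(I;L^2_+)$ a \emph{solution} on the interval $I$ if its Fourier
coefficients are $C^1$ in time and
\begin{equation}\label{CSF}
i\p_t\widehat u(n)=n^2\,\widehat u(n)-2\mu\sum_{k=1}^nk\,\ps{u}{z^ku}\,\widehat u(n-k),
\qquad n\ge0 .
\end{equation}
Since $\ps u{z^ku}$ is the $k$th Fourier coefficient of $|u|^2$, this is \eqref{CS} in the
sense of distributions.

\begin{theorem}\label{T1}
Let $s>\frac32$ and $u_0\in X^s$. Then \eqref{CS} has exactly one solution
$u\in C(\R;H^s_+)$.
\end{theorem}

The next statement is the main one.

\begin{theorem}\label{T2}
Let $u_0\in X^0$. There is exactly one $u\in C(\R;L^2_+)$ with the following property.
Whenever $u_0^\eps\in H^2_+$ and $\|u^\eps_0-u_0\|\to0$, the corresponding solutions
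$u^\eps$, which Theorem~\ref{T1} provides for small $\eps$, satisfy
\[
\lim_{\eps\to0}\ \sup_{|t|\le T}\|u^\eps(t)-u(t)\|=0\qquad\text{for all }T>0 .
\]
This function solves \eqref{CS}, is given by \eqref{EF}, and satisfies
$\|u(t)\|=\|u_0\|$ for all $t\in\R$.
\end{theorem}

Write $\flow(t)u_0=u(t)$ for this solution.

\begin{theorem}\label{T3}
Let $s\ge0$.
\begin{enumerate}
\item The maps $\flow(t)$ form a group on $X^s$, and $u_0\mapsto\flow(\cdot)u_0$ is
continuous from $X^s$ to $C([-T,T];H^s_+)$ for every $T>0$.
\item If $u_0\in X^s_R$, then $\sup_{t\in\R}\|\flow(t)u_0\|_{H^s}\le C(s,R)\|u_0\|_{H^s}$.
\item For $u_0\in X^s$, the set $\{\flow(t)u_0:t\in\R\}$ is relatively compact in $H^s_+$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\mu=1$, Theorem~\ref{T2} is \cite[Theorem~1.2]{Ba}. The three theorems together also
cover Theorems~1.1, 1.4, 1.5 and Corollary~1.3 of that paper. In the focusing case the
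constant in (2) depends on $1-\|u_0\|^2$, as does the one produced by the proof in
\cite{Ba}. Section~\ref{S5} shows that this cannot be avoided.
\end{remark}

\subsection{Related work}
The proof in \cite{Ba} starts from local well-posedness for $s>\frac32$. It verifies a Lax
equation, derives \eqref{EF} and global bounds from it, and then approximates $L^2$ data.
Loss of mass in the limit is excluded by following the eigenvalues and eigenfunctions of
$L_{u^\eps(t)}$. On the line, Killip, Laurens and Vi\c{s}an \cite{KLV} also pass to the
limit from smooth solutions, using equicontinuity estimates drawn from a conserved trace.
Killip, Marsden and Vi\c{s}an \cite{KMV} obtain another proof of critical well-posedness
from a Hamiltonian structure that they construct.

The work closest to ours concerns the linear operator $W$ obtained from \eqref{EF} by
keeping $L_{u_0}$ and replacing the vector $u_0$ by an arbitrary one. The identity
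\eqref{tel1} below, which reduces the unitarity of $W$ to the decay of the powers of a
contraction, underlies the stability principle of G\'erard and Lenzmann
\cite[Section~8]{GL2}. It is used for numerical schemes in \cite{AL} and for blow-up in
\cite{CL}. G\'erard and Pushnitski \cite{GP} showed that the unitarity of $W$ follows from
the semiboundedness of $L_{u_0}$ and its commutation relation with the shift. They
consider smooth data, argue through the Wold decomposition and an abstract dimension
estimate, and take well-posedness from the literature.

Step~1 of Proposition~\ref{key} is an elementary version of the mechanism of \cite{GP}.
We write the commutation relation, which appears in \cite[Section~2.1]{Ba}, as an identity
of quadratic forms under the \emph{backward} shift. In that form it holds for $L^2$ data
and can simply be summed. The sum gives more than unitarity. It gives an $H^{1/2}$ bound
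for $W$ that depends only on the mass, which replaces the compactness arguments for
eigenfunctions. It also gives $WL_{u_0}W^*=L_{Wu_0}$, from which we read off the equation.
This is why no solution has to be known in advance.

No result about \eqref{CS} is used below. The outside tools are the representation
theorems for closed forms, the Trotter--Kato theorem, the boundedness of $\Pi$ on
$L^3(\T)$, and the embedding, algebra and interpolation properties of $H^s(\T)$.

\subsection{Outline of the paper}
Section~\ref{S2} defines $L_u$ and $W$ and proves the key Proposition~\ref{key}.
Section~\ref{S3} shows that \eqref{EF} is continuous in the data and solves \eqref{CS},
and that regular solutions are unique. The theorems are deduced in Section~\ref{S4}.
Section~\ref{S5} discusses the mass condition.

\section{The Lax operator and the explicit formula}\label{S2}

\subsection{The Lax operator}
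As in \cite{GL1,Ba}, we define $L_u$ by its quadratic form. For $u\in X^0_R$ and
$f\in L^2_+$, set
\begin{equation}\label{defE}
q_u(f)=\|f\|^2-\mu|\ps fu|^2,\qquad E_u(f)=\sum_{n\ge0}q_u(S^{*n}f).
\end{equation}
The Cauchy--Schwarz inequality and the identity
$\sum_{n\ge0}\|S^{*n}f\|^2=\|f\|_{H^{1/2}}^2$ give
\begin{gather}
R^{-1}\|f\|^2\le q_u(f)\le(1+R^2)\|f\|^2,\label{qpos}\\
R^{-1}\|f\|_{H^{1/2}}^2\le E_u(f)\le(1+R^2)\|f\|_{H^{1/2}}^2 .\label{Epos}
\end{gather}
Moreover $\ps{S^{*n}f}u$ is the $n$th Fourier coefficient of $\bar uf$. Hence, for
$f\in H^{1/2}_+$ and any $v\in L^2_+$,
\begin{equation}\label{Eform}
E_u(f)=\|f\|_{H^{1/2}}^2-\mu\|\Pi(\bar uf)\|^2,\qquad
\|\Pi(\bar vf)\|\le\|v\|\,\|f\|_{H^{1/2}} .
\end{equation}

By \eqref{Epos}, $E_u$ is a closed positive form with domain $H^{1/2}_+$. We write
$E_u(f,g)$ for its polarization. The representation theorems
\cite[Theorems~VI.2.1 and~VI.2.23]{Ka} associate with it a self-adjoint operator, which we
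denote by $L_u+1$. It satisfies $L_u+1\ge R^{-1}$, its square root has domain $H^{1/2}_+$,
and $E_u(f)=\|(L_u+1)^{1/2}f\|^2$. In particular,
\begin{equation}\label{inv}
e^{itL_u}\ \text{ preserves }H^{1/2}_+\text{ and }E_u .
\end{equation}
For $f\in H^{1/2}_+$ and $h\in L^2_+$, the relation $(L_u+1)f=h$ means that
$E_u(f,g)=\ps hg$ for all $g\in H^{1/2}_+$, or equivalently for all polynomials $g$ in
$z$. By \eqref{Eform}, $L_u$ is therefore given by \eqref{Lax}, and $\Dom(L_u)$ consists
of those $f\in H^{1/2}_+$ for which the right side of \eqref{Lax} is in $L^2_+$. The
domain contains the polynomials, since
\begin{equation}\label{Lz}
L_uz^j=jz^j-\mu\sum_{l=0}^j\overline{\widehat u(l)}\,z^{j-l}u .
\end{equation}

The next lemma is routine; compare \cite[Section~3.1]{Ba} and \cite[Section~2]{KLV}.

\begin{lemma}\label{contL}
If $u_k\to u$ in $X^0$ and $t_k\to t$, then $e^{it_kL_{u_k}}\to e^{itL_u}$ strongly.
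\end{lemma}

\begin{proof}
Let $u,v\in X^0_R$ and $f,g\in L^2_+$. Put $F=(L_u+1)^{-1}f$ and $G=(L_v+1)^{-1}g$. From
$E_u(F)=\ps fF$ and \eqref{Epos} we get $\|F\|_{H^{1/2}}\le R\|f\|$, and likewise
$\|G\|_{H^{1/2}}\le R\|g\|$. By \eqref{Eform},
\[
\big|\ps{\big((L_u+1)^{-1}-(L_v+1)^{-1}\big)f}{g}\big|
=|E_v(F,G)-E_u(F,G)|\le2R^3\|u-v\|\,\|f\|\,\|g\| .
\]
Thus $L_{u_k}\to L_u$ in the norm resolvent sense. By the Trotter--Kato theorem
\cite[Theorem~IX.2.16]{Ka}, resolvent convergence of self-adjoint operators implies strong
convergence of their unitary groups, uniformly on bounded time intervals.
\end{proof}

\subsection{The explicit formula as a unitary operator}
For $u_0\in X^0$ and $t\in\R$, define $K=K_{u_0}(t)$ and $W=W_{u_0}(t)$ by
\[
K=e^{-it(2L_{u_0}+1)}S^*,\qquad Wf=\sum_{n\ge0}\ps{K^nf}{1}\,z^n .
\]
The operator $K$ is a contraction on $L^2_+$, so the right side of \eqref{EF} is $Wu_0$.
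Note that $W_{u_0}(0)=\Id$.

\begin{prop}\label{key}
The operator $W$ is unitary on $L^2_+$, with $WKW^*=S^*$ and $W^*z^n=K^{*n}1$. It maps
$H^{1/2}_+$ onto itself. If $u=Wu_0$, then $\|u\|=\|u_0\|$ and
\begin{equation}\label{conj}
E_u(Wf)=E_{u_0}(f)\quad\text{for }f\in H^{1/2}_+,\qquad\qquad WL_{u_0}W^*=L_u .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: unitarity.} We have $\|Kf\|=\|S^*f\|$ and, by \eqref{inv},
$E_{u_0}(Kf)=E_{u_0}(S^*f)$. So applying $K$ lowers $\|f\|^2$ by $|\ps f1|^2$ and, by
\eqref{defE}, lowers $E_{u_0}(f)$ by $q_{u_0}(f)$. Summing along the iterates gives
\begin{align}
\sum_{n<N}|\ps{K^nf}1|^2&=\|f\|^2-\|K^Nf\|^2, && f\in L^2_+,\label{tel1}\\
\sum_{n<N}q_{u_0}(K^nf)&=E_{u_0}(f)-E_{u_0}(K^Nf), && f\in H^{1/2}_+.\label{tel2}
\end{align}
Choose $R$ with $u_0\in X^0_R$. By \eqref{tel2} and \eqref{qpos},
$\sum_n\|K^nf\|^2\le R\,E_{u_0}(f)$. Hence $K^nf\to0$ in $L^2$ for $f\in H^{1/2}_+$. The
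same holds for all $f\in L^2_+$ by density, because $\|K\|\le1$. Now \eqref{tel1} says
that $W$ is an isometry.

Since $KK^*=\Id$ and $K1=0$, we have $\ps{K^mK^{*n}1}{1}=\delta_{mn}$, that is,
$WK^{*n}1=z^n$. So $W$ is onto. The relation $WK=S^*W$ is immediate from the definition of
$W$.

\emph{Step 2: conjugation.} By Step~1, $\|u\|=\|u_0\|$, so $u\in X^0_R$, and
\[
q_u(S^{*n}Wf)=q_{Wu_0}(WK^nf)=q_{u_0}(K^nf).
\]
Letting $N\to\infty$ in \eqref{tel2} therefore gives
\begin{equation}\label{lim}
E_u(Wf)=E_{u_0}(f)-\lim_{N\to\infty}E_{u_0}(K^Nf),\qquad f\in H^{1/2}_+ .
\end{equation}
In particular $WH^{1/2}_+\subset H^{1/2}_+$.

Let $g$ be a polynomial and $f=W^*g$. Then $f$ is a linear combination of the vectors
$K^{*n}1$, so $f\in H^{1/2}_+$ by \eqref{inv}. Also $K^Nf=W^*S^{*N}g=0$ for large $N$.
Hence \eqref{lim} gives $E_{u_0}(W^*g)=E_u(g)$. By density and \eqref{Epos}, it follows
that $W^*H^{1/2}_+\subset H^{1/2}_+$ and that this equality holds for all
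$g\in H^{1/2}_+$. Thus the unitary operator $W$ carries the form $E_{u_0}$, with its
domain, onto $E_u$. It therefore conjugates the associated operators.
\end{proof}

\section{The flow of (CS)}\label{S3}

From now on we take
\[
\flow(t)u_0:=W_{u_0}(t)u_0,\qquad u_0\in X^0,\quad t\in\R,
\]
as the \emph{definition} of $\flow$. By Proposition~\ref{key}, it conserves the $L^2$
norm.

\subsection{Sobolev bounds and continuity}
For $s\ge0$, let $s'$ be the smallest element of $\frac12\N$ with $s'>s$. The point of the
next lemma is that $W$ is bounded on a space more regular than the datum.

\begin{lemma}\label{bounds}
There is $C=C(s,R)$ such that, for all $u_0\in X^s_R$ and $t\in\R$,
\[
\|W_{u_0}(t)f\|_{H^r}\le C\|f\|_{H^r},\qquad f\in H^r_+,\quad 0\le r\le s' .
\]
\end{lemma}

\begin{proof}
By interpolation it suffices to treat $r\in\frac12\N$. The cases $r=0$ and $r=\frac12$
follow from Proposition~\ref{key} and \eqref{Epos}. To go further we use
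\begin{equation}\label{prod}
\|v\,\Pi(\bar vf)\|_{H^{r-1/2}}\le C_r\|v\|_{H^r}^2\|f\|_{H^r},
\qquad r=\tfrac12,1,\tfrac32,\dots
\end{equation}
For $r\ge1$ this holds because $H^r$ is an algebra. For $r=\frac12$ it follows from
$\|v\,\Pi(\bar vf)\|\le\|v\|_{L^6}\|\Pi(\bar vf)\|_{L^3}\lesssim\|v\|_{L^6}^2\|f\|_{L^6}$
and $H^{1/2}\subset L^6$.

Assume the bound at the levels $r-\frac12$ and $r$, where $\frac12\le r<s'$. Then
$r\le s$, so both $u_0$ and $u=Wu_0$ are bounded in $H^r$ in terms of $s$ and $R$. For a
polynomial $f$, the identity $L_uWf=WL_{u_0}f$ reads
\[
DWf=W\big(Df-\mu\,u_0\Pi(\bar u_0f)\big)+\mu\,u\,\Pi(\bar u\,Wf).
\]
By \eqref{prod} and the induction hypothesis, the $H^{r-1/2}$ norm of the right side is at
most $C\|f\|_{H^{r+1/2}}$. Since $\|Wf\|_{H^{r+1/2}}=\|(D+1)Wf\|_{H^{r-1/2}}$ and
polynomials are dense, the bound holds at the level $r+\frac12$.
\end{proof}

\begin{prop}\label{cont}
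For every $s\ge0$, the map $(t,u_0)\mapsto\flow(t)u_0$ is continuous from $\R\times X^s$
to $X^s$, and the orbit of each $u_0\in X^s$ is relatively compact in $H^s_+$.
\end{prop}

\begin{proof}
Let $(t_k,v_k)\to(t,u_0)$ in $\R\times X^s$, and choose $R$ so that $X^s_R$ contains $u_0$
and all the $v_k$. Write $W_k=W_{v_k}(t_k)$ and $W=W_{u_0}(t)$, and let $g$ be a
polynomial. By Lemma~\ref{contL}, the contractions $K_{v_k}(t_k)$ converge strongly to
$K_{u_0}(t)$, and hence so do their powers. Thus each Fourier coefficient of $W_kg$ tends
to that of $Wg$. By Lemma~\ref{bounds}, $W_kg$ is bounded in $H^{s'}$. As $s'>s$, we get
$W_kg\to Wg$ in $H^s$. Using Lemma~\ref{bounds} again,
\[
\|W_kv_k-Wu_0\|_{H^s}\le C\|v_k-g\|_{H^s}+\|W_kg-Wg\|_{H^s}+C\|g-u_0\|_{H^s}.
\]
The right side tends to $2C\|u_0-g\|_{H^s}$, which can be made arbitrarily small. This
proves continuity.

Similarly, the orbit of $u_0$ lies within distance $C\|u_0-g\|_{H^s}$ of the set
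$\{W_{u_0}(t)g:t\in\R\}$. That set is bounded in $H^{s'}$, hence relatively compact in
$H^s$. So the orbit is totally bounded in $H^s_+$.
\end{proof}

\subsection{The explicit formula solves the equation}

\begin{prop}\label{exist}
For every $u_0\in X^0$, the function $u(t)=\flow(t)u_0$ is a solution of \eqref{CS} on
$\R$.
\end{prop}

\begin{proof}
Let $\phi_n(t)=W_{u_0}(t)^*z^n$, so that $\widehat u(t,n)=\ps{u_0}{\phi_n(t)}$. Since
$z^n\in\Dom(L_{u(t)})$, Proposition~\ref{key} gives
\[
\phi_n(t)\in\Dom(L_{u_0}),\qquad\phi_0=1,\qquad
\phi_{n+1}(t)=Se^{it(2L_{u_0}+1)}\phi_n(t).
\]
By induction on $n$, each $\phi_n$ is differentiable with values in $L^2_+$, and
\[
\phi_{n+1}'=K^*\big(\phi_n'+i(2L_{u_0}+1)\phi_n\big).
\]
Indeed, the product rule needs only the strong continuity of the unitary group and the
fact that $\phi_n(t)$ lies in the domain of its generator. Apply $W$, and use $WK^*=SW$
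and \eqref{conj}:
\[
W\phi_{n+1}'=z\big(W\phi_n'+i(2L_u+1)z^n\big),\qquad W\phi_0'=0 .
\]
Solving this recursion and inserting \eqref{Lz}, we find
\[
W\phi_n'=i\sum_{j=0}^{n-1}z^{n-j}(2L_u+1)z^j
=i\Big(n^2z^n-2\mu\sum_{l=0}^{n-1}(n-l)\,\overline{\widehat u(l)}\,z^{n-l}u\Big).
\]
Since $\p_t\widehat u(n)=\ps{u_0}{\phi_n'}=\ps{u}{W\phi_n'}$, this gives \eqref{CSF}, with
$k=n-l$. By Proposition~\ref{cont}, $u\in C(\R;L^2_+)$, so the right side of \eqref{CSF}
is continuous in $t$.
\end{proof}

\begin{remark}
The last display says that $W\phi_n'=-Pz^n$, where $Pf=i\p_x^2f+2\mu u\,\p_x\Pi(\bar uf)$
is the periodic version of the second Lax operator of \cite{KLV}. Here it appears only as
an output of the computation.
\end{remark}

\subsection{Uniqueness of regular solutions}
This is the usual energy estimate; see \cite[Section~2]{GL1} for the problem on the line.

\begin{lemma}\label{uniq}
Let $s>\frac32$ and let $I$ be an interval containing $0$. Two solutions
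$u,v\in C(I;H^s_+)$ of \eqref{CS} with the same datum coincide.
\end{lemma}

\begin{proof}
The difference $w=u-v$ belongs to $C(I;H^1)\cap C^1(I;H^{-1})$. As
$|u|^2-|v|^2=\bar vw+u\bar w$,
\[
\p_tw=i\p_x^2w+2\mu\big(v\,\p_x\Pi(\bar vw)+w\,\p_x\Pi(|u|^2)+v\,\p_x\Pi(u\bar w)\big).
\]
Pair this with $w$ and take real parts. The term $i\p_x^2w$ contributes nothing. Neither
does the next one, because $\ps{v\,\p_xh}{w}=\ps{\p_xh}{h}\in i\R$ for $h=\Pi(\bar vw)$.
For the last term, $\Pi(z^k\bar w)$ is a polynomial of degree at most $k$ and norm at most
$\|w\|$, so
\[
\|\p_x\Pi(u\bar w)\|\le\sum_{k\ge0}k\,|\widehat u(k)|\,\|w\|\lesssim\|u\|_{H^s}\|w\| .
\]
Also $\|\p_x\Pi(|u|^2)\|_{L^\infty}\lesssim\|u\|_{H^s}^2$ and
$\|v\|_{L^\infty}\lesssim\|v\|_{H^s}$. Hence
$\big|\frac d{dt}\|w\|^2\big|\lesssim(\|u\|_{H^s}^2+\|v\|_{H^s}^2)\|w\|^2$, and Gronwall's
lemma gives $w=0$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S4}

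\begin{proof}[Proof of Theorem~\ref{T1}]
By Propositions~\ref{cont} and~\ref{exist}, $\flow(\cdot)u_0$ is a solution in
$C(\R;H^s_+)$. By Lemma~\ref{uniq} there is no other, even on a shorter time interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $u(t)=\flow(t)u_0$. It is given by \eqref{EF} by definition. It conserves the $L^2$
norm, belongs to $C(\R;L^2_+)$ and solves \eqref{CS}, by Propositions~\ref{key},
\ref{cont} and~\ref{exist}. For small $\eps$ we have $u_0^\eps\in X^2$, so
$u^\eps(t)=\flow(t)u_0^\eps$ by the preceding proof. Since $\flow$ is jointly continuous
on $\R\times X^0$ and $[-T,T]$ is compact, $u^\eps\to u$ in $C([-T,T];L^2_+)$. This
property determines $u$, because $H^2_+$ is dense in $L^2_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The continuity in (1) follows in the same way from Proposition~\ref{cont}. The group law
holds on $X^2$ by uniqueness, and extends to $X^0$ by continuity. Statement (2) is
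Lemma~\ref{bounds} with $r=s$ and $f=u_0$. Statement (3) is part of
Proposition~\ref{cont}.
\end{proof}

\section{Final remarks}\label{S5}

Both remarks concern the focusing equation.

\medskip
1. The condition $\|u_0\|<1$ enters only through \eqref{qpos}: it says exactly that
$q_{u_0}$ is positive definite. The number $1$ cannot be increased, since Chen and
Lenzmann \cite{CL} construct smooth solutions of every mass in $(1,2)$ that blow up in
finite time. Our argument does not cover $\|u_0\|=1$. For smooth data of that norm, the
unitarity of $W$ is proved in \cite{GP}.

\medskip
2. For $s>0$, the bound in Theorem~\ref{T3}\,(2) is not uniform on bounded subsets of
$X^s$. To see this we perturb the plane wave $z$, whose instability under perturbations of
larger mass is shown in \cite{CL}. Let $u_0=\eps+\sqrt{1-2\eps^2}\,z$, so that
$\|u_0\|^2=1-\eps^2$, and let $g=z+\eps z^2$. With errors measured in $L^2$, \eqref{Lz}
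gives $L_{u_0}1=-\eps g+O(\eps^2)$ and $L_{u_0}g=-\eps+O(\eps^2)$. Hence
\[
L_{u_0}(1\pm g)=\mp\eps(1\pm g)+O(\eps^2).
\]
At time $t=\pi/(4\eps)$, the spectral theorem yields
$e^{-2itL_{u_0}}(1\pm g)=\pm i(1\pm g)+O(\eps)$. Adding these two relations gives
\[
Kz=e^{-it}e^{-2itL_{u_0}}1=ie^{-it}z+O(\eps).
\]
Since $K$ is a contraction, $\|S^{*n}u(t)\|=\|K^nu_0\|\ge1-C(n+1)\eps$. Taking $n$ close
to a small multiple of $1/\eps$, we get $\|u(t)\|_{H^s}\gtrsim\eps^{-s}$, although
$\|u_0\|_{H^s}\le2^s$.

\end{document}
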